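\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{setting}[theorem]{Setting}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Jac}{Jac}
\newcommand{\Rb}{\overline{R}}
\newcommand{\Rt}{\widetilde{R}}

\begin{document}

\title{A short proof of the classification of\\ one-dimensional stable rings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A commutative ring is called stable when each of its regular ideals is projective over its own endomorphism ring. Olberding characterized the one-dimensional stable local rings, Noetherian or not, by their integral closures and by their completions. He deduced that the reduced ones are the Bass rings and the stable domains without finite normalization. We give short proofs of these theorems in full generality, using only textbook commutative algebra.
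\end{abstract}

\section{Introduction}

The study of stable rings began with Bass's work on rings whose ideals are two-generated \cite{Bass}, and the name comes from Lipman \cite{Lipman} and Sally and Vasconcelos \cite{SVBull,SV}. An ideal is {\it stable} if it is projective over its endomorphism ring. A ring is {\it stable} if all its regular ideals are stable, and {\it finitely stable} if the finitely generated ones are. The classical examples are the {\it Bass rings}: the reduced Noetherian local rings with finite normalization in which every ideal is two-generated. By theorems of Drozd and Kirichenko \cite{DK} and Sally and Vasconcelos \cite{SVBull}, these are the only reduced stable Cohen-Macaulay local rings with finite normalization. A one-dimensional stable local domain without finite normalization is called a {\it bad stable domain}. Its ideals need not be two-generated, even if it is Noetherian \cite[Example 5.4]{SV}.

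Building on work of Handelman \cite{Handelman} and Rush \cite{Rush2gen,RushRep}, Olberding \cite{O} characterized stability for an arbitrary one-dimensional local ring $R$ with regular maximal ideal. Our purpose is to simplify the proof of his theorem, which follows. Here $J=\bigcap_i m^iR$ for a nonzerodivisor $m$ in the maximal ideal. Quadratic extensions and quadratic rings are defined in Section 3.

\medskip
\noindent{\bf Theorem} \cite[Theorem 4.2]{O}{\bf .} {\it For such a ring $R$, the conditions below are equivalent.
\begin{itemize}
\item[{\em (1)}] $R$ is stable.
\item[{\em (2)}] $R$ is finitely stable and its maximal ideal is stable.
\item[{\em (3)}] $R$ is a quadratic ring, and $\Rb$ has at most two maximal ideals.
\item[{\em (4)}] $\Rb$ is a Dedekind ring, is quadratic over $R$, and has at most two maximal ideals.
\item[{\em (5)}] $R/J$ is stable.
\end{itemize}}

This is proved in Theorem~\ref{main}. We also prove the classification that accompanies it, namely the dichotomy for reduced rings and the two descriptions of the completion \cite[Corollary 4.9, Theorems 4.5 and 4.7]{O}; see Theorems~\ref{reduced}, \ref{finite} and~\ref{infinite}. Section 5 contains the application to rings of multiplicity at most $2$.

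The proof in \cite{O} starts from the characterization of finitely stable rings in \cite{RushRep,OFS}. It climbs the tower $R_{i+1}=\operatorname{End}(\Jac R_i)$, carrying the hypotheses from one ring to the next through the cases of Handelman's classification, and then descends the tower to prove finiteness. The accompanying classification uses in addition the Sally--Vasconcelos and Eakin--Nagata theorems, Matlis's theory of completions and a vanishing theorem for Ext. We know of no other proof in this generality; the later work of Gabelli and Roitman \cite{GR} quotes the theorem from \cite{O}.

We keep the tower, which occurs in the definition of a quadratic ring, and the cycle of implications. The inductions and the quoted theorems are replaced by three observations.
\begin{itemize}
\item[(a)] Modulo one element $m$, all the rings $R_1,R_2,\ldots$ become quadratic algebras over the same field. One computation in such an algebra treats the whole tower at once (Proposition~\ref{tower}).
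\item[(b)] Finite stability is needed only for two kinds of three-generated fractional ideals, and there it suffices to cancel an invertible ideal (Lemma~\ref{fs}).
\item[(c)] The equation $I^2=xI$ can be tested modulo a power of $m$. It therefore passes freely between $R$, $R/J$ and the completion (Lemma~\ref{transfer}).
\end{itemize}
No earlier result on stable rings is assumed. In particular, the one-dimensional local case of the Sally--Vasconcelos theorem is obtained as a consequence. Arguments adapted from earlier work are credited where they occur.

\smallskip
{\it Conventions.} Rings are commutative and unital, and local rings need not be Noetherian. An ideal is {\it regular} if it contains a nonzerodivisor, and a ring is {\it Dedekind} if its regular ideals are invertible. We write $\Jac R$ for the Jacobson radical and $\Rb$ for the integral closure of $R$ in its total quotient ring. {\it Finite integral closure} (or {\it finite normalization}) means that $\Rb$ is a finitely generated $R$-module. Length is denoted by $\ell$.

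\section{Preliminaries}

\subsection{One-dimensional local rings}

The following notation is in force until the end of Section 4.

\begin{setting}\label{setting}
$R$ is a one-dimensional local ring with maximal ideal $M$, residue field $k$ and total quotient ring $Q$, and $m\in M$ is a nonzerodivisor. We put $J=\bigcap_i m^iR$ and $\Rt=\varprojlim R/m^iR$.
\end{setting}

Minimal primes consist of zerodivisors, so $M$ is the only regular prime of $R$. Hence an ideal is regular if and only if it contains a power of $m$. It follows that $Q=R[1/m]$ and that $J$ and $\Rt$ do not depend on $m$. A ring $T$ between $R$ and $\Rb$ is one-dimensional and has no more maximal ideals than $\Rb$. Its maximal ideals are the primes containing $m$, so $\Jac T=\sqrt{mT}$.

The endomorphism ring of a regular fractional ideal $I$ is
$$E(I)=\{q\in Q: qI\subseteq I\}.$$
It lies in $\Rb$ if $I$ is finitely generated over $R$. A regular fractional ideal is projective exactly when it is invertible, so $I$ is stable if and only if it is invertible over $E(I)$. Multiplication by a power of $m$ does not affect this, so stability hypotheses on ideals apply to fractional ideals too.

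Over a semilocal ring, a locally principal fractional ideal is principal. Indeed, if $x_j\in I$ generates $I$ at the maximal ideal $N_j$, and $e_j$ lies in every maximal ideal except $N_j$, then $\sum e_jx_j$ generates $I$. This applies in particular to invertible ideals, and we use it without further mention.

\subsection{The equation $I^2=xI$}

We will see that stability is equivalent to the following condition.
\begin{itemize}
\item[$(*)$] For each ideal $I$ containing a power of $m$, there is $x\in I$ with $I^2=xI$.
\end{itemize}
The first lemma is Bass's theorem, with the argument of \cite[Theorem 3.4]{SV} and \cite[Proposition 5.1]{O}.

\begin{lemma}\label{bass}
If every regular ideal of $R$ is two-generated, then $R$ satisfies $(*)$.
\end{lemma}

\begin{proof}
Let $I=(x,y)$ be regular. As $I^2$ is two-generated, there is a relation $ax^2+bxy+cy^2=0$ whose coefficients do not all lie in $M$. One of $a$, $c$, $a+b+c$ is then a unit, and $I^2$ equals $yI$, $xI$ or $(x-y)I$, respectively.
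\end{proof}

Let $R'$ be either $R/J$ or $\Rt$. Then $R'$ is local, $m$ is a nonzerodivisor in its maximal ideal, and
\begin{equation}\label{same}
R/m^iR\cong R'/m^iR'\quad\text{for all } i,\qquad \textstyle\bigcap_i m^iR'=0.
\end{equation}
For $R/J$ this is immediate, and it shows that $R/J$ is one-dimensional. For $\Rt$, take the limit over $j$ of the sequences
$$0\to R/m^jR\xrightarrow{\,m^i\,}R/m^{i+j}R\to R/m^iR\to 0,$$
whose transition maps are onto, and note that the geometric series puts $m$ in $\Jac\Rt$.

\begin{lemma}\label{transfer}
Let $R'$ be $R/J$ or $\Rt$.
\begin{itemize}
\item[{\em (1)}] $R$ satisfies $(*)$ if and only if $R'$ does.
\item[{\em (2)}] If $\dim R'=1$, then $R$ has finite integral closure if and only if $R'$ does.
\end{itemize}
\end{lemma}

\begin{proof}
(1) Let $A$ be $R$ or $R'$, and let $I$ be an ideal of $A$ containing $m^t$. Suppose that $x\in I$ and $I^2\subseteq xI+m^{2t+1}A$. Then $m^{2t}(1-ma)\in xI$ for some $a\in A$, so $m^{2t}\in xI$ and $I^2=xI$. Thus $(*)$ for the ideals containing $m^t$ can be tested in $A/m^{2t+1}A$. Now apply \eqref{same}.

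(2) The total quotient ring of $R'$ is $Q'=R'[1/m]$. By \eqref{same}, the ring homomorphism $Q\to Q'$ induces an isomorphism $Q/R\cong Q'/R'$, under which $R$-submodules correspond to $R'$-submodules. An element of $Q$ is integral over $R$ exactly when its powers span a finitely generated submodule of $Q/R$, and likewise for $R'$. So the isomorphism carries $\Rb/R$ onto $\overline{R'}/R'$, and (2) follows.
\end{proof}

\section{Quadratic rings}

A ring extension $A\subseteq B$ is {\it quadratic} if $xy\in A+Ax+Ay$ for all $x,y\in B$. This says that each $A$-module between $A$ and $B$ is a ring. Such an extension is integral.

\begin{definition}[{\cite[Definition 3.6]{O}}]
Put $R_0=R$, $R_{i+1}=E(\Jac R_i)$ and $R_\infty=\bigcup_i R_i$. Then $R$ is a {\it quadratic ring} if $M$ is stable and $R\subseteq R_\infty$ is quadratic.
\end{definition}

This tower has its origins in \cite{Lipman} and \cite[Section 4]{OStr}. If $m\in\Jac R_i$, then $mR_{i+1}\subseteq\Jac R_i$, so $1+mR_{i+1}$ consists of units and $m\in\Jac R_{i+1}$. Hence $mR_{i+1}\subseteq R_i$ for all $i$, and
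\begin{equation}\label{bounded}
m^iR_i\subseteq R.
\end{equation}

The next lemma takes the place of Handelman's list of finite-dimensional quadratic algebras \cite[Lemma 5]{Handelman}. The change of variables is the familiar normalization of a basis of a cubic ring, and a related computation appears in \cite[Section 3]{Voight}.

\begin{lemma}\label{algebra}
Let $k\subseteq B$ be a quadratic extension such that $B$ has at most two maximal ideals, and let $\mathfrak n$ be the nilradical of $B$. Then either $\mathfrak n=0$ and $\dim_kB\le 2$, or $B=k+\mathfrak n$ and $\mathfrak n^2=0$.
\end{lemma}

\begin{proof}
This is clear if $\dim_kB\le2$. Otherwise let $1,x,y$ be linearly independent, and write $xy=a+bx+cy$. Then $u=x-c$ and $v=y-b$ satisfy $uv=\gamma\in k$. Write $u^2=\alpha u+\delta$. The identity $u^2v=u(uv)$ reads $\alpha\gamma+\delta v=\gamma u$, so $\gamma=\delta=0$. Using symmetry, we have
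$$uv=0,\qquad u^2=\alpha u,\qquad v^2=\beta v\qquad(\alpha,\beta\in k).$$
Since $(u+v)^2\in k+k(u+v)$, we get $\alpha=\beta$. If $\alpha\neq0$, then $u/\alpha$, $v/\alpha$ and $1-(u+v)/\alpha$ are nonzero orthogonal idempotents, and $B$ has at least three maximal ideals. Hence $u^2=uv=v^2=0$.

Every $x\notin k$ belongs to such a triple, so $B=k+\mathfrak n$ and each element of $\mathfrak n$ has square zero. If $x,y\in\mathfrak n$ are linearly independent, then $b=c=0$ above because $u,v$ are nilpotent, and so $xy=0$.
\end{proof}

\begin{lemma}\label{radical}
Let $T$ be a semilocal ring between $R$ and $\Rb$ such that $\Jac T$ is invertible. Then every regular ideal of $T$ is principal, and $T=\Rb$. If $R$ is reduced, then every ideal of $T$ is principal and the localizations of $T$ at its maximal ideals are DVRs.
\end{lemma}

\begin{proof}
The argument is standard. Let $L$ be the localization of $T$ at a maximal ideal. Its maximal ideal is $(\Jac T)L=pL$ for a nonzerodivisor $p$. The elements outside $P=\bigcap_i p^iL$ are the unit multiples of the powers of $p$, so $P$ is a nonmaximal prime. Any nonmaximal prime $P'$ satisfies $P'=pP'$, so $P'\subseteq P$, and equality holds since $\dim L\le 1$. Thus $P$ is the nilradical, and every ideal of $L$ containing a nonnilpotent element is generated by a power of $p$.

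As $T$ is semilocal, this proves everything except $T=\Rb$. If $z\in\Rb$, then $T[z]$ is a regular fractional ideal of $T$, hence principal. It equals its own square, so $T[z]=T$.
\end{proof}

We come to the main step. The use of the ideal $m^{-1}N_i^2$ is borrowed from the proof of \cite[Lemma 3.10]{O}.

\begin{proposition}\label{tower}
Suppose that $R$ is a quadratic ring and that $\Rb$ has at most two maximal ideals. Then $R_\infty=\Rb$ and $\Jac\Rb$ is invertible. Moreover, $m$ can be chosen so that
\begin{itemize}
\item[{\em (1)}] $M\Rb=m\Rb$ and $\dim_k\Rb/m\Rb\le2$, and
\item[{\em (2)}] $\Rb/m\Rb=k$ unless $R$ has finite integral closure.
\end{itemize}
\end{proposition}

\begin{proof}
Being quadratic over $R$, the rings $R_i$ and $R_\infty$ lie in $\Rb$ and so have at most two maximal ideals. As $M$ is invertible over $R_1$, we may choose $m$ with $M=mR_1$. For $i\geq1$ put $N_i=\Jac R_i$. Lemma~\ref{algebra} applies to the $k$-algebra $R_i/mR_i$, whose nilradical is $N_i/mR_i$.

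\smallskip
{\sc Case 1.} {\it Some $N_i$ is invertible over $R_i$.} Then $R_{i+1}=E(N_i)=R_i$, so $R_\infty=R_i$.

\smallskip
{\sc Case 2.} {\it No $N_i$ is invertible over $R_i$.} Then $N_i\ne mR_i$. By Lemma~\ref{algebra}, $R_i=R+N_i$ is local and $N_i^2\subseteq mR_i$. The ideal $m^{-1}N_i^2$ of $R_i$ is proper because $N_i$ is not invertible. So it lies in $N_i$, which means that $m^{-1}N_i\subseteq R_{i+1}$. Thus $R_i\subseteq R+mR_{i+1}$ for every $i$. Hence $R_\infty/mR_\infty=k$ and $\Jac R_\infty=mR_\infty$.

\smallskip
In both cases $\Jac R_\infty$ is invertible, so $R_\infty=\Rb$ by Lemma~\ref{radical}. The nilradical of $\Rb/m\Rb$ is principal, so Lemma~\ref{algebra} gives (1). Accordingly $\Rb=R+Rx+m\Rb$ for some $x$, and therefore $\Rb=R+Rx+m^i\Rb$ for all $i$. In Case 1, \eqref{bounded} now gives $\Rb=R+Rx$. This proves (2).
\end{proof}

The conclusions of the next lemma are due to Rush \cite{RushRep} and Olberding \cite[Theorem 3.9]{O}. We derive them directly from the definition.

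\begin{lemma}\label{fs}
If $R$ is finitely stable, then $\Rb$ has at most two maximal ideals and $R\subseteq R_\infty$ is quadratic.
\end{lemma}

\begin{proof}
Suppose that $\Rb$ has three distinct maximal ideals, with intersection $K$. Choose $x,e\in\Rb$ whose residues at these ideals are $(0,1,1)$ and $(0,1,0)$. Then $y=1-ex$ has residues $(1,0,1)$. Let $I=Rm+Rx+Ry$, and let $I'$ be its inverse over $E(I)\subseteq\Rb$. Since $I\Rb=\Rb$, we have $I'\subseteq I'I\Rb=\Rb$. Modulo $K$, the element $m$ vanishes and $x,y$ are idempotent, so $I\subseteq I^2+K$. Multiplying by $I'$ gives $1\in I+K$. Thus $1\equiv ax+by \pmod K$ with $a,b\in R$. Comparing residues yields $a=b=a+b=1$ in $k$, a contradiction.

Now let $x,y\in R_i$, and put $I=R+Rx+Ry$ and $E=E(I)$. The ring $E\subseteq\Rb$ is semilocal, so $I=zE$ for some $z\in I$. Write $1=zw$ with $w\in E$. By \eqref{bounded}, $m^iz^n\in R$, so $m^i\in w^nE$ for all $n$. Suppose that $w$ lies in a maximal ideal $N$ of $E$. As $NE_N=\sqrt{mE_N}$, some power of $w$ lies in $m^{i+1}E_N$, and hence so does $m^i$. This is impossible, since $m$ is a nonzerodivisor and a nonunit of $E_N$. Therefore $w$ is a unit of $E$, so $I=E$ is a ring and $xy\in I$.
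\end{proof}

\section{Characterizations of stable rings of dimension one}

We now prove the theorem stated in the introduction, with $(*)$ added to the list.

\begin{theorem}\label{main}
In Setting~\ref{setting}, the conditions below are equivalent.
\begin{itemize}
\item[{\em (1)}] $R$ is stable.
\item[{\em (2)}] $R$ is finitely stable and $M$ is stable.
\item[{\em (3)}] $R$ is a quadratic ring, and $\Rb$ has at most two maximal ideals.
\item[{\em (4)}] $\Rb$ is a Dedekind ring, is quadratic over $R$, and has at most two maximal ideals.
\item[{\em (5)}] $R/J$ is stable.
\item[{\em (6)}] $R$ satisfies $(*)$.
\end{itemize}
\end{theorem}

\begin{proof}
(1) $\Rightarrow$ (2) is trivial, (2) $\Rightarrow$ (3) is Lemma~\ref{fs}, and (3) $\Rightarrow$ (4) follows from Proposition~\ref{tower} and Lemma~\ref{radical}.

(4) $\Rightarrow$ (6) This step is Rush's \cite[proof of Theorem 2.2]{RushRep}. Let $I$ be a regular ideal, and write $I\Rb=z\Rb$. For each maximal ideal $N$ of $\Rb$, the subgroup $I\cap zN$ of $I$ is proper. A group is not a union of two proper subgroups, so there is $x\in I$ such that $x/z$ is a unit of $\Rb$. Then $R\subseteq x^{-1}I\subseteq\Rb$, so $x^{-1}I$ is a ring and $I^2=xI$.

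(6) $\Rightarrow$ (1) If $I$ is regular and $I^2=xI$ with $x\in I$, then $x$ is a nonzerodivisor and $A=x^{-1}I$ is a ring. Hence $I=xA$ is free over $E(I)=A$.

(5) $\Leftrightarrow$ (6) Apply (1) $\Leftrightarrow$ (6) to $R/J$ and use Lemma~\ref{transfer}(1).
\end{proof}

The reduced stable rings can now be classified without completions. The length count below is the one used to prove the Krull--Akizuki theorem.

\begin{theorem}\label{reduced}
In Setting~\ref{setting}, $R$ is reduced and stable exactly when it is a Bass ring or a bad stable domain.
\end{theorem}

\begin{proof}
Bass rings are stable by Lemma~\ref{bass} and Theorem~\ref{main}, which gives one direction. Suppose that $R$ is reduced and stable, and choose $m$ as in Proposition~\ref{tower}. If $R$ does not have finite integral closure, then $\Rb/m\Rb=k$. So $\Rb$ is local, hence a DVR by Lemma~\ref{radical}, and $R$ is a bad stable domain.

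Otherwise $m^t\Rb\subseteq R$ for some $t$. Let $I$ be any ideal of $R$, and put $F=I\Rb$. By Lemma~\ref{radical}, $F$ is a cyclic $\Rb$-module. So $F$ is finitely generated over $R$ and $\ell(F/mF)\le2$, whence $\ell(F/m^tF)<\infty$. From $m^tF\subseteq I\subseteq F$ we see that $I$ is finitely generated and that $F/I\cong mF/mI$ has finite length. Computing $\ell(F/mI)$ in two ways gives
$$\ell(I/mI)=\ell(F/mF)\le2.$$
By Nakayama's lemma $I$ is two-generated. Thus $R$ is a Bass ring.
\end{proof}

It remains to describe the completion, with and without finite integral closure.

\begin{theorem}\label{finite}
In Setting~\ref{setting}, the conditions below are equivalent.
\begin{itemize}
\item[{\em (1)}] $R$ is stable and has finite integral closure.
\item[{\em (2)}] The quotient $R/J$ is a Bass ring.
\item[{\em (3)}] The completion $\Rt$ is a Bass ring.
\end{itemize}
\end{theorem}

\begin{proof}
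Suppose first that $J=0$. If $m^t\Rb\subseteq R$ and $z\in R$ is nilpotent, then $z/m^{t+i}\in\Rb$ and so $z\in m^iR$ for all $i$. Thus finite integral closure forces $R$ to be reduced. By Theorem~\ref{reduced}, (1) then holds if and only if $R$ is a Bass ring.

In general, let $R'$ be $R/J$ or $\Rt$, and suppose that $\dim R'=1$. By Lemma~\ref{transfer} and Theorem~\ref{main}, (1) holds for $R$ if and only if it holds for $R'$. By \eqref{same} and the first paragraph, this happens if and only if $R'$ is a Bass ring.

This proves (1) $\Leftrightarrow$ (2). For the rest we need only check that each of (2) and (3) implies $\dim\Rt=1$. In both cases $\Rt$ is Noetherian, since it is also the $m$-adic completion of $R/J$. Its maximal ideal is the radical of $m\Rt$ and $m$ is a nonzerodivisor, so $\dim\Rt=1$.
\end{proof}

\begin{theorem}\label{infinite}
In Setting~\ref{setting}, the conditions below are equivalent.
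\begin{itemize}
\item[{\em (1)}] $R$ is stable and does not have finite integral closure.
\item[{\em (2)}] $R/J$ is stable and does not have finite integral closure.
\item[{\em (3)}] $\Rt$ has a prime ideal $P\neq0$ with $P^2=0$ and $\Rt/P$ a DVR.
\end{itemize}
\end{theorem}

\begin{proof}
(1) $\Leftrightarrow$ (2) follows from Theorem~\ref{main} and Lemma~\ref{transfer}(2).

(1) $\Rightarrow$ (3) By Proposition~\ref{tower} we may assume that $\Rb/m\Rb=k$, so that $\Rb$ is local. Let $V=\varprojlim\Rb/m^i\Rb$. By the discussion of \eqref{same}, applied to $\Rb$, the ring $V$ is local, its maximal ideal is generated by the nonzerodivisor $m$, and $\bigcap_i m^iV=0$. So $V$ is a DVR. Since $V/mV=k$, each element of $V$ is a series $\sum r_im^i$ with $r_i\in R$. The same series converges in $\Rt$, so the natural map $\Rt\to V$ is onto. Let $P$ be its kernel.

The image in $R/m^iR$ of an element of $P$ is represented by an element of $I_i=R\cap m^i\Rb$. The module $m^{-i}I_i$ lies between $R$ and $\Rb$, so it is a ring. Hence $I_i^2=m^iI_i\subseteq m^iR$ for all $i$, and $P^2=0$. If $P$ were zero, then $\Rt\cong V$ would be a Bass ring, contrary to Theorem~\ref{finite}.

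(3) $\Rightarrow$ (1) Given an ideal $I$ of $\Rt$, choose $x\in I$ generating its image in $\Rt/P$. Then $I=x\Rt+(I\cap P)$, so $I^2=xI$. By Lemma~\ref{transfer}(1) and Theorem~\ref{main}, $R$ is stable. Since $\Rt$ is not reduced, Theorem~\ref{finite} rules out finite integral closure.
\end{proof}

\begin{remark}
The two square-zero computations in this proof are essentially those of \cite[Lemmas 3.2 and 3.3]{GFF}. The case of domains is \cite[Theorem 3.4]{GFF}.
\end{remark}

\section{Two-generated powers of the maximal ideal}

We close by deducing \cite[Theorem 5.6]{O}. This section uses two standard facts about the multiplicity $e(A)$ of a one-dimensional Cohen-Macaulay local ring $A$. First, every ideal of $A$ can be generated by $e(A)$ elements \cite[Theorem 1.1, p.~49]{Sbook}, so that $A$ is a DVR if $e(A)=1$. Second, if $A$ has a unique minimal prime $P$, then $e(A)=\ell_{A_P}(A_P)\,e(A/P)$ \cite[Theorem 14.7]{Ma}.

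\begin{theorem}
For a Cohen-Macaulay local ring $(R,M)$ of positive dimension, the conditions below are equivalent.
\begin{itemize}
\item[{\em (1)}] Some power $M^n$ with $n\ge2$ is two-generated.
\item[{\em (2)}] $\dim R=1$ and $e(R)\le2$.
\item[{\em (3)}] $R$ is a Bass ring, or $R$ is a bad stable domain with $e(R)=2$, or $R$ has a principal prime ideal $P\ne0$ with $P^2=0$ and $R/P$ a DVR.
\end{itemize}
\end{theorem}

\begin{proof}
(1) $\Leftrightarrow$ (2) Put $H(j)=\ell(M^j/M^{j+1})$. As $\dim R>0$, condition (2) says that $H(j)\le2$ for all large $j$. So it suffices to check a special case of Macaulay's bound: if $j\ge2$ and $H(j)\le2$, then $H(j+1)\le2$.

The associated graded ring of $R$ has a basis of monomials closed under taking divisors, namely the monomials outside an initial ideal. Suppose that three monomials of degree $j+1$ have all their divisors of degree $j$ in a set $\{u,v\}$. Any of the three that is not a power of a variable equals $\operatorname{lcm}(u,v)$. So two of them have the form $X^{j+1}$ and $Y^{j+1}$, and $\{u,v\}=\{X^j,Y^j\}$. The third is then $X^jY^j$, which forces $j=1$.

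(2) $\Rightarrow$ (3) By Lemma~\ref{bass} and Theorem~\ref{main}, $R$ is stable. If $R$ is reduced, apply Theorem~\ref{reduced}. Suppose that it is not. Since $J=0$, Theorems~\ref{finite} and~\ref{infinite} give a square-zero prime of $\Rt\supseteq R$, which contracts to a square-zero prime $P\neq0$ of $R$. As $R$ is Cohen-Macaulay, it embeds in $R_P$, so $R_P$ is not a field. The multiplicity formula forces $\ell_{R_P}(R_P)=2$ and $e(R/P)=1$. Thus $R/P$ is a DVR, and $P\subseteq PR_P$ is a finitely generated torsion-free $R/P$-module of rank one. Hence $P$ is principal.

(3) $\Rightarrow$ (1) A Bass ring satisfies (1), and a ring of the second kind satisfies (2). In the last case $M=(x,p)$ with $p^2=0$, so $M^2=(x^2,xp)$.
\end{proof}

\begin{remark}
The requirements that $\dim R>0$ and that the bad stable domain have multiplicity $2$ are not stated in \cite[Theorem 5.6]{O}, although the proof there uses them. Both are necessary, because Artinian local rings satisfy (1) and there are Noetherian bad stable domains of multiplicity greater than $2$ \cite[Example 5.4]{SV}.
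\end{remark}

\end{document}
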